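\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\step}[1]{\par\medskip\noindent\underline{\bf #1:}\ }

\begin{document}

\title{Exact energy decay exponents for small solutions to semilinear
wave equations with weakly dissipative structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}\
We study two-dimensional semilinear wave equations which satisfy the
quadratic null condition and the Agemi condition, but not the cubic null
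condition. For all non-zero $C_0^\infty$ data and all sufficiently small
amplitudes, the energy norm is shown to be $(\log t)^{-\lambda+o(1)}$,
where $\lambda$ is one of $1/12$, $1/8$, $3/16$, $1/4$. Each of these values
occurs. We also compute the limit of $(\log t)^{\lambda}\|u(t)\|_E$ and
obtain the optimal form of the decay estimate of Nishii, Sunagawa and
Terashita.

%=====================================================================
\section{Introduction and the results}\label{sec_intro}
%=====================================================================
We are concerned with the rate at which energy is lost by the solution of
\begin{align}
&\Box u=F(\pa u), && (t,x)\in(0,\infty)\times\R^2, \label{eq}\\
&u(0,x)=\eps f(x),\quad \pa_tu(0,x)=\eps g(x), && x\in\R^2. \label{data}
\end{align}
Here $\Box=\pa_t^2-\Delta$, $\pa u=(\pa_tu,\pa_1u,\pa_2u)$, the functions
$f,g\in C_0^\infty(\R^2;\R)$ are fixed, and $\eps>0$ is small depending on
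$F$, $f$, $g$. The nonlinearity $F:\R^3\to\R$ is smooth, with Taylor
expansion
\[
 F(\pa u)=F_{\rm q}(\pa u)+F_{\rm c}(\pa u)+O(|\pa u|^4),
\]
where $F_{\rm q}$ and $F_{\rm c}$ are homogeneous of degree two and three.
For $\theta\in\T=\R/2\pi\mathbb{Z}$ we put
\[
 \omega=(\cos\theta,\sin\theta),\qquad \hat\omega=(-1,\omega),\qquad
 P(\theta)=F_{\rm c}(\hat\omega).
\]
The energy norm is given by
$\|u(t)\|_E^2=\frac12\int_{\R^2}|\pa u(t,x)|^2dx$. The quadratic null
condition $F_{\rm q}(\hat\omega)\equiv0$ is assumed throughout.

Let us begin with the background. Under the cubic null condition
$P\equiv0$, small solutions are global (Godin~\cite{Go}; see also
Alinhac~\cite{Ali}). Hoshiga~\cite{Hos} and Kubo~\cite{Kub} proved that
global existence for positive times persists under the Agemi condition
\begin{align}
 P(\theta)\ge0,\qquad \theta\in\T \tag{{\bf A}}
\end{align}
(see \cite{KMatsS} for the case $F_{\rm q}\ne0$). When $P$ is strictly
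positive, Katayama--Murotani--Sunagawa~\cite{KMuS} and
Katayama--Matsumura--Sunagawa~\cite{KMatsS} showed that
$\|u(t)\|_E=O((\log t)^{-1/4+\delta})$, where $\delta>0$ is arbitrary and
$\eps$ is small depending on $\delta$.

Suppose that ({\bf A}) holds and $P\not\equiv0$. Since $P$ is a
trigonometric polynomial of degree at most three, it has finitely many
zeros $\theta_j\in\T$, and
\[
 P(\theta)=(c_j+o(1))(\theta-\theta_j)^{2\nu_j}\quad(\theta\to\theta_j)
\]
with $c_j>0$ and positive integers $\nu_j$ satisfying $\sum_j\nu_j\le3$.
We set $\nu=\max_j\nu_j$, and $\nu=1$ if there is no zero.
Nishii--Sunagawa--Terashita~\cite{NST} proved that the energy still decays:
\begin{align}\label{old}
 \|u(t)\|_E\le\frac{C\eps}{(1+\eps^2\log(t+2))^{1/(4\nu)-\delta}}.
\end{align}
They left the optimal rates as a problem (Remark~5.1 of \cite{NST}). We know
of no published improvement of \eqref{old}, and of no lower bound. More is
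known for the one-dimensional cubic derivative Schr\"odinger equation with
weakly dissipative structure. For that equation,
Li--Nishii--Sagawa--Sunagawa~\cite{LNSS} obtained matching upper and lower
$L^2$-bounds for non-degenerate data, and
Li--Sagawa--Sunagawa--Washio~\cite{LSSW} have recently studied the
enhancement of the decay for degenerate data.

Thus there are two questions: {\em What is the best estimate of the form
\eqref{old}? And what is the decay exponent of an individual solution, if
no non-degeneracy is assumed?} We answer both. Put
\[
 h(s,\theta)=\int_{x\cdot\omega=s}
 \bigl(g(x)-\omega\cdot\nabla f(x)\bigr)\,dS_x .
\]

\begin{thm}\label{thm1}
Assume the quadratic null condition, $({\bf A})$ and $P\not\equiv0$. There
is $C>0$ such that
\begin{align}\label{upper}
 \|u(t)\|_E\le\frac{C\eps}{(1+\eps^2\log(t+2))^{1/(4\nu)}}
\end{align}
for all $t\ge0$ and all sufficiently small $\eps$. The reverse inequality
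holds, with a positive constant independent of $t$ and $\eps$, if and only
if $h(\cdot,\theta_j)\not\equiv0$ for some zero $\theta_j$ with $\nu_j=\nu$.
\end{thm}

The answer to the second question involves the asymptotic profile of $u$.
This is the function $A(\sigma,\theta)$, depending on $\eps$, such that
\begin{align}\label{defW}
 r^{1/2}\pa u(r-\sigma,r\omega)
 =\hat\omega\,W(\log r,\sigma,\theta)+O(r^{-1/4}),
 \qquad W(\tau,\sigma,\theta)=\frac{A}{\sqrt{1+\tau PA^2}},
\end{align}
as $r\to\infty$ (see Lemma~\ref{lem_profile}). Let $k_j$ be the largest
integer $k\in[0,\nu_j-1]$ such that $\pa_\theta^iA(\cdot,\theta_j)\equiv0$
for all $0\le i<k$. We define
\[
 a_j(\sigma)=\frac{\pa_\theta^{k_j}A(\sigma,\theta_j)}{k_j!},\qquad
 \lambda_j=\frac{2k_j+1}{4(\nu_j+k_j)},\qquad \lambda=\min_j\lambda_j,
\]
with $\lambda=1/4$ if $P$ has no zero. The possibilities are
\[
\begin{array}{c|cccccc}
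 (\nu_j,k_j)&(1,0)&(2,0)&(2,1)&(3,0)&(3,1)&(3,2)\\ \hline
 \lambda_j&1/4&1/8&1/4&1/12&3/16&1/4
\end{array}
\]

\begin{thm}\label{thm2}
Under the assumptions of Theorem~\ref{thm1}, let $(f,g)\ne(0,0)$ and let
$\eps$ be sufficiently small. Then
\begin{align}\label{exponent}
 \lim_{t\to\infty}\frac{-\log\|u(t)\|_E}{\log\log t}=\lambda
 \in\Bigl\{\frac1{12},\ \frac18,\ \frac3{16},\ \frac14\Bigr\}.
\end{align}
Moreover,
\begin{align}\label{limit}
 \lim_{t\to\infty}(\log t)^{2\lambda}\|u(t)\|_E^2
 =\sum_{j:\,\lambda_j=\lambda}
 \frac{\pi c_j^{-2\lambda}}{(\nu_j+k_j)\sin(2\pi\lambda)}
 \int_\R|a_j(\sigma)|^{2-4\lambda}\,d\sigma .
\end{align}
The right-hand side is always finite, and it is positive if $\lambda<1/4$.
Each of the four values in \eqref{exponent} is attained, for suitable $F$,
$f$, $g$ and all small $\eps$.
\end{thm}

\begin{rmk}
In particular, no cancellation in the data $(f,g)$ can raise the exponent
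above $1/4$. The exponent in \eqref{upper} cannot be increased for any
admissible $F$. The value $3/16$ is not of the form $1/(4\nu)$; it appears
for $F=-(\pa_tu+\pa_2u)^3$ and data odd in $x_1$.
\end{rmk}

\begin{rmk}
The main difficulty lies in the behavior of $A$ as $\sigma\to-\infty$. The
bound known from \cite{KMuS} is $A=O(|\sigma|^{-1+\delta})$. For
$\lambda=1/4$ we need $a_j\in L^1(\R)$ in \eqref{limit}, and a lower bound
for the tail of $A$ in \eqref{exponent}. This tail is created by the
nonlinearity and is much larger than the $O(|\sigma|^{-3/2})$ tail of a
free wave. We obtain both facts from an explicit formula for it.
\end{rmk}

The paper is arranged as follows. Section~\ref{sec_profile} states the
properties of $A$, including the tail formula. In Section~\ref{sec_key} we
deduce upper and lower bounds for the tail. The theorems are proved in
Section~\ref{sec_proof}, except for the examples realizing the four
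exponents, which are given in Section~\ref{sec_rates}. The lemmas of
Section~\ref{sec_profile} are proved in Section~\ref{sec_last}.

%=====================================================================
\section{The profile and its tail under ({\bf A})}\label{sec_profile}
%=====================================================================
From now on the assumptions of Theorem~\ref{thm1} are in force. We write
$\jb{z}=(1+|z|^2)^{1/2}$ and $\eta=10^{-3}$. We fix $R\ge2$ such that $f$
and $g$ vanish for $|x|\ge R$; then $u$ vanishes for $|x|\ge t+R$. The
letters $C$ and $c$ denote positive constants independent of $\eps$.

Let $u_0$ be the free wave with data $(f,g)$. Its radiation field is
\[
 \mathcal F_0[f,g](\sigma,\theta)
 =\frac1{2\sqrt2\,\pi}\int_\sigma^\infty
 \frac{h(s,\theta)}{\sqrt{s-\sigma}}\,ds,
\]
and we put $A_0=\pa_\sigma\mathcal F_0[f,g]$. At $(t,x)=(r-\sigma,r\omega)$
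with $\sigma$ fixed, one has $r^{1/2}u_0=\mathcal F_0[f,g]+O(r^{-1})$ and
$r^{1/2}\pa_tu_0=-A_0+O(r^{-1})$ (Section~6.2 of \cite{Hor}). For $q>R$,
\[
 A_0(-q,\theta)=\frac1{4\sqrt2\,\pi}\sum_{i\ge0}\binom{-3/2}{i}q^{-3/2-i}
 \int_{-R}^Rs^ih(s,\theta)\,ds .
\]
If $h(\cdot,\theta)\not\equiv0$, one of these moments is non-zero. Hence
\begin{align}\label{sign}
 h(\cdot,\theta)\not\equiv0\ \Longrightarrow\
 A_0(-q,\theta)\text{ is non-zero and of one sign for large }q.
\end{align}

The first lemma is a version of Theorem~2.1 of \cite{KMuS}. We shall prove
it, since we need angular derivatives and allow quadratic terms.

\begin{lem}\label{lem_profile}
For small $\eps$ there is a function $A$ on $\R\times\T$, vanishing for
$\sigma\ge R$, such that $\pa_\theta^iA$ is continuous and
\begin{align}\label{A_rough}
 |\pa_\theta^iA(\sigma,\theta)|\le C\eps\jb{\sigma}^{\eta-1}
 \qquad(0\le i\le6).
\end{align}
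With $W$ as in \eqref{defW}, we have
\begin{align}\label{pointwise}
 |r^{1/2}\pa u(r-\sigma,r\omega)-\hat\omega W(\log r,\sigma,\theta)|
 \le C\eps r^{\eta-1/2}\jb{\sigma}^{-1/2}
\end{align}
for $\sigma\le R$, $r\ge r_\sigma:=\max\{R,|\sigma|\}$, and
\begin{align}\label{energy}
 \bigl|\|u(t)\|_E-\|W(\log t)\|_{L^2(\R\times\T)}\bigr|\le C\eps t^{-1/4}
 \qquad(t\ge2R).
\end{align}
Furthermore, $A/\eps\to A_0$ pointwise as $\eps\to0$.
\end{lem}

Note that \eqref{defW} determines $A$: distinct values of $A$ give values
of $W(\tau)$ which differ by at least a multiple of $\tau^{-3/2}$ for large
$\tau$.

To describe the tail, fix $\chi\in C^\infty(\R)$ with $\chi(\tau)=0$ for
$\tau\le\log R$ and $\chi(\tau)=1$ for $\tau\ge\log(2R)$. For $\tau\in\R$
put
\[
 m(\tau,\theta)=\chi(\tau)P(\theta)\int_\R W(\tau,\sigma,\theta)^3d\sigma,
 \qquad
 M(\tau,\theta)=\int_0^1\frac{m(\tau+\log z,\theta)}{\sqrt{z(1-z)}}\,dz,
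\]
where $m=0$ for $\tau\le\log R$. Since $\pa_\tau W=-PW^3/2$, the derivative
$\pa_\tau^i(PW^3)$ is a constant multiple of $P^{i+1}W^{2i+3}$. With
$y=\tau PA^2$ and $\tau>0$,
\[
 P^{i+1}|W|^{2i+3}=\frac{|A|}{\tau^{i+1}}\frac{y^{i+1}}{(1+y)^{i+3/2}}
 \le\frac{|A|y^{1/4}}{\tau^{i+1}}=\frac{P^{1/4}|A|^{3/2}}{\tau^{i+3/4}}.
\]
Using also $\jb{\tau+\log z}^{-1}\le C\jb{\tau}^{-1}\jb{\log z}$, we get
\begin{align}\label{M_decay}
 |M|\le C\Theta(\theta)\jb{\tau}^{-3/4},\qquad
 |\pa_\tau^iM|\le C\Theta(\theta)\jb{\tau}^{-7/4}\quad(1\le i\le4),
\end{align}
where $\Theta(\theta)=P(\theta)^{1/4}\int_\R|A(\sigma,\theta)|^{3/2}d\sigma
\le C\eps$. We can therefore define
\begin{align}\label{defB}
 B(\ell,\theta)=-\frac1{2\sqrt2\,\pi}\int_{-\pi}^{\pi}
 \frac{(\pa_\tau M)(\ell-\log(1-\cos\phi),\theta+\phi)}{\sqrt{1-\cos\phi}}
 \,d\phi .
\end{align}

\begin{lem}\label{lem_tail}
Put $b(\ell,\theta)=e^\ell A(-e^\ell,\theta)$. For $\ell\ge\log(4R)$ we have
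$B(\ell,\cdot)\in C^4(\T)$ and
\[
 \|b(\ell,\cdot)-B(\ell,\cdot)\|_{C^3(\T)}\le C\eps e^{-\ell/30}.
\]
\end{lem}

We take these two lemmas for granted until Section~\ref{sec_last}.

%=====================================================================
\section{Key lemmas}\label{sec_key}
%=====================================================================
Our first task is to bound the tail from above. The point is that an extra
logarithm is gained at the zeros of $P$. Put
$\psi(\sigma)=\jb{\sigma}^{-1}(\log(2+|\sigma|))^{-3/4}$.

\begin{lem}\label{lem_upper}
We have $|A(\sigma,\theta)|\le C\eps\psi(\sigma)$ on $\R\times\T$. At each
zero $\theta_j$ of $P$,
\begin{align}
 &|a_j(\sigma)|\le C\eps\jb{\sigma}^{-1}(\log(2+|\sigma|))^{-7/4},
 \label{a_bound}\\
 &|A(\sigma,\theta_j+\theta)-a_j(\sigma)\theta^{k_j}|
 \le C\eps|\theta|^{k_j+1/2}\psi(\sigma)\qquad(|\theta|\le1).
 \label{A_taylor}
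\end{align}
\end{lem}

\begin{proof}
For $\sigma\ge-4R$ everything follows from \eqref{A_rough}. Let
$\sigma=-e^\ell$ with $\ell\ge\log(4R)>2$. For $0<|\phi|\le\pi+1$ we have
$\ell-\log(1-\cos\phi)\ge c(\ell+|\log|\phi||)$, and
\begin{align}\label{logint}
 \int_{|\phi|\le\pi+1}\frac{d\phi}{|\phi|(\ell+|\log|\phi||)^{7/4}}
 \le C\ell^{-3/4}.
\end{align}
Thus $|B|\le C\eps\ell^{-3/4}$ by \eqref{M_decay}, and
Lemma~\ref{lem_tail} gives the first assertion.

Translate the angle so that $\theta_j=0$, and write $k=k_j\le2$. The
definition of $k$ and \eqref{A_rough} give
$|A(\sigma,\theta')|\le C\eps|\theta'|^k\jb{\sigma}^{\eta-1}$ for all
$\sigma$. Since $P(\theta')\le C|\theta'|^2$, it follows that
$\Theta(\theta')\le C\eps|\theta'|^{k+1/2}$ for $|\theta'|\le\pi$. Write
\[
 B(\ell,\theta)=\int_{-\pi}^\pi\mathcal K(\theta'-\theta,\theta')\,d\theta',
 \qquad
 \mathcal K(\phi,\theta')
 =-\frac{(\pa_\tau M)(\ell-\log(1-\cos\phi),\theta')}
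 {2\sqrt2\,\pi\sqrt{1-\cos\phi}}.
\]
By \eqref{M_decay}, for $0\le i\le3$ and $0<|\phi|\le\pi+1$,
\begin{align}\label{K_bound}
 |\pa_\phi^i\mathcal K(\phi,\theta')|
 \le\frac{C\eps|\theta'|^{k+1/2}}{|\phi|^{1+i}(\ell+|\log|\phi||)^{7/4}}.
\end{align}
Hence the integrals
\[
 B_i=\frac{(-1)^i}{i!}\int_{-\pi}^\pi
 (\pa_\phi^i\mathcal K)(\theta',\theta')\,d\theta'\qquad(0\le i\le k)
\]
converge, and $|B_i|\le C\eps\ell^{-7/4}$.

We estimate $B-\sum_{i\le k}B_i\theta^i$ for $|\theta|\le1$. On
$|\theta'|\le2|\theta|$ we treat the terms separately. By \eqref{logint}
and \eqref{K_bound}, this region contributes at most
$C\eps|\theta|^{k+1/2}\ell^{-3/4}$ to $B$, and at most
$C\eps|\theta|^{k+1/2}\ell^{-7/4}$ to each $B_i\theta^i$. On
$|\theta'|>2|\theta|$ we use Taylor's formula in the first variable of
$\mathcal K$, which gives the bound
\[
 C\eps\ell^{-7/4}|\theta|^{k+1}\int_{2|\theta|}^\pi(\theta')^{-3/2}d\theta'
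 \le C\eps\ell^{-7/4}|\theta|^{k+1/2}.
\]
We expand $b-B$ as well, using Lemma~\ref{lem_tail} and $k+1\le3$. The
result is
\[
 \Bigl|b(\ell,\theta)-\sum_{i\le k}\widetilde B_i\theta^i\Bigr|
 \le C\eps\ell^{-3/4}|\theta|^{k+1/2},\qquad
 |\widetilde B_i|\le C\eps\ell^{-7/4}.
\]
The $\widetilde B_i$ must be the Taylor coefficients of $b(\ell,\cdot)$ at
$0$. So $\widetilde B_i=0$ for $i<k$ and
$\widetilde B_k=e^\ell a_j(-e^\ell)$. This proves \eqref{a_bound} and
\eqref{A_taylor}.
\end{proof}

For the lower bound we shall represent the Fourier coefficients of $B$ as
Laplace transforms. They may change sign infinitely often. To obtain a bound
at all large times we use the following weak form of the theorem of Ahlfors
and Heins~\cite{AH}.

\begin{lem}\label{lem_laplace}
Let $p\in L^1(0,1/4)$ be non-zero almost everywhere, and put
$\mathcal L(z)=\int_0^{1/4}e^{-sz}p(s)\,ds$. For each $\delta>0$, the set
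$\{\ell\in[L,2L]\,;\,|\mathcal L(\ell)|<e^{-\delta L}\}$ has measure $o(L)$
as $L\to\infty$.
\end{lem}

\begin{proof}
We may assume $\|p\|_{L^1}\le1$. Then $\mathcal L\not\equiv0$ and
$|\mathcal L|\le1$ for $\re z>0$. The canonical factorization of bounded
holomorphic functions in a half-plane (Chapter~11 of \cite{Dur}) gives
\[
 -\log|\mathcal L(z)|=\beta\re z+\int_\R\frac{\re z}{|z-\ii y|^2}d\varrho(y)
 +\sum_n\log\Bigl|\frac{z+\overline{z_n}}{z-z_n}\Bigr|.
\]
Here $\beta\ge0$, $\varrho$ is a non-negative measure with
$\int\jb{y}^{-2}d\varrho<\infty$, and the zeros $z_n$ in the half-plane
satisfy $\sum_n(1+|z_n|^2)^{-1}\re z_n<\infty$.

Suppose $\beta>0$, and let $\beta'=\min\{\beta,1/4\}$. Since
$e^{\beta'z}\mathcal L(z)$ is bounded for $\re z>0$, so is the entire
function $\int_0^{\beta'}e^{(\beta'-s)z}p(s)ds$. The latter is also bounded
for $\re z\le0$ and tends to $0$ as $z\to-\infty$. By Liouville's theorem it
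vanishes, so $p=0$ on $(0,\beta')$. This contradiction shows $\beta=0$.

Next, for $L\ge1$,
\[
 \frac1{L^2}\int_L^{2L}
 \log\Bigl|\frac{\ell+\overline{z_n}}{\ell-z_n}\Bigr|\,d\ell
 \le\frac{C\re z_n}{L^2+|z_n|^2}.
\]
Indeed, if $\re z_n\ge L/2$ and $|z_n|\le4L$, the integrand is at most
$\log(6L/|\ell-\re z_n|)$, whose integral is $O(L)$. Otherwise
$|\ell-z_n|\ge c(L+|z_n|)$, and the integrand is at most
$2\ell\re z_n/|\ell-z_n|^2$. Dominated convergence, applied to the sum and
to the $\varrho$-integral, now yields
$\int_L^{2L}(-\log|\mathcal L(\ell)|)\,d\ell=o(L^2)$. Chebyshev's inequality
completes the proof.
\end{proof}

\begin{lem}\label{lem_lower}
Let $(f,g)\ne(0,0)$ and let $\eps$ be sufficiently small. For every
$\delta>0$ there is $Q_0=Q_0(\eps,\delta)$ such that
\[
 \int_Q^\infty\!\!\int_\T A(-q,\theta)^2\,d\theta\,dq\ge Q^{-1-\delta}
 \qquad(Q\ge Q_0).
\]
\end{lem}

\begin{proof}
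We first show that $m\not\equiv0$. The sum and the difference of
$h(s,\theta)$ and $h(-s,\theta+\pi)$ determine the Radon transforms of $g$
and $f$. So $h\not\equiv0$, and by continuity there is $\theta_*$ with
$P(\theta_*)>0$ and $h(\cdot,\theta_*)\not\equiv0$. By \eqref{sign}, one of
the sets $\{\sigma\,;\,\pm A_0(\sigma,\theta_*)>0\}$ has infinite measure
and the other is bounded. Monotone convergence on each set shows that, at
$\theta=\theta_*$,
\[
 \Bigl|\int_\R\frac{A_0^3}{(y^{-1}+PA_0^2)^{3/2}}\,d\sigma\Bigr|\to\infty
 \qquad(y\to\infty).
\]
Fix $y>0$ for which the integral is non-zero. By Lemma~\ref{lem_profile}
and dominated convergence,
\[
 \lim_{\eps\to0}\eps^{-3}m(y/\eps^2,\theta_*)
 =\int_\R\frac{PA_0^3}{(1+yPA_0^2)^{3/2}}\,d\sigma\ne0 .
\]
Hence $m\not\equiv0$ for all small $\eps$. We fix such an $\eps$, and an
integer $n$ such that
$m_n(\tau):=\int_\T m(\tau,\theta)e^{-\ii n\theta}d\theta\not\equiv0$.

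Now define
\[
 \zeta(s)=\frac{2s^{1/2}}{\sqrt\pi}\iint_{PA\ne0}
 e^{-\ii n\theta}P^{-1/2}(\sgn A)\,e^{-s/(PA^2)}\,d\sigma\,d\theta .
\]
The integrand is bounded by $(\re s)^{-3/4}P^{1/4}|A|^{3/2}$. So $\zeta$ is
holomorphic for $\re s>0$, and $|\zeta(s)|\le Cs^{-1/4}$ for $s>0$. The
formula $\int_0^\infty s^{1/2}e^{-sX}ds=\frac{\sqrt\pi}2X^{-3/2}$ with
$X=\tau+1/(PA^2)$ gives
\[
 m_n(\tau)=\chi(\tau)\int_0^\infty e^{-s\tau}\zeta(s)\,ds .
\]
Therefore $\zeta\not\equiv0$, and its zeros in $(0,\infty)$ are isolated. We
also obtain
\[
 m_n'(\tau)=-\int_0^{1/4}se^{-s\tau}\zeta(s)\,ds+O(e^{-\tau/4})
 \qquad\text{for all }\tau\in\R;
\]
for $\tau\le\log(2R)$, each term is itself $O(e^{-\tau/4})$. We insert this
into \eqref{defB} and use Lemma~\ref{lem_tail}. Since
$z^{-3/4}(1-z)^{-1/2}$ and $(1-\cos\phi)^{-1/4}$ are integrable,
\[
 b_n(\ell):=\int_\T b(\ell,\theta)e^{-\ii n\theta}d\theta
 =\int_0^{1/4}e^{-s\ell}p(s)\,ds+O(e^{-\ell/30}),
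\]
where
\[
 p(s)=\frac{s\zeta(s)}{2\sqrt2\,\pi}
 \int_0^1\frac{z^{-s}\,dz}{\sqrt{z(1-z)}}
 \int_{-\pi}^\pi(1-\cos\phi)^{s-1/2}\cos n\phi\,d\phi .
\]
The last integral is $O(1/s)$, so $p\in L^1(0,1/4)$. It is also strictly
positive. To see this, expand $(1-\kappa\cos\phi)^{s-1/2}$ in powers of
$\kappa\cos\phi$ and let $\kappa\uparrow1$. All the coefficients are
positive, and $\int_{-\pi}^\pi\cos^i\phi\,\cos n\phi\,d\phi\ge0$, with
strict inequality for $i=|n|$. Thus $p\ne0$ almost everywhere.

Let $0<\delta<1/30$ and $L=\log Q$. By Lemma~\ref{lem_laplace}, for large
$L$ we have $|b_n|\ge\frac12e^{-\delta L}$ on a subset of $[L,(1+\delta)L]$
of measure at least $\delta L/2$. Consequently
\[
 \int_Q^\infty\!\!\int_\T A(-q,\theta)^2d\theta\,dq
 \ge\frac1{2\pi}\int_L^\infty e^{-\ell}|b_n(\ell)|^2d\ell
 \ge\frac{\delta L}{16\pi}Q^{-1-3\delta}.
\]
As $\delta$ is arbitrary, the lemma follows.
\end{proof}

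%=====================================================================
\section{Proof of Theorems~\ref{thm1} and \ref{thm2}}\label{sec_proof}
%=====================================================================
By \eqref{energy}, it suffices to study $\|W(\tau)\|_{L^2}$. As in the
Schr\"odinger case \cite{LNSS}, the leading term comes from shrinking
neighborhoods of the points where the dissipation vanishes.

Choose $0<\delta_0\le1$ so that the arcs
$I_j=\{|\theta-\theta_j|<\delta_0\}$, $j\ge1$, are disjoint and
$P(\theta)/(\theta-\theta_j)^{2\nu_j}$ lies between two positive constants
on $I_j$. Let $I_0$ be the rest of $\T$, and put
$E_j(\tau)=\int_{I_j}\int_\R W^2d\sigma d\theta$. We claim that
\begin{align}\label{claim}
 E_j(\tau)\le C\eps^2(\eps^2\tau)^{-2\lambda_j}\quad(\tau>0),\qquad
 \lim_{\tau\to\infty}\tau^{2\lambda_j}E_j(\tau)=K_j,
\end{align}
where $\lambda_0=1/4$, $K_0=0$, and
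\[
 K_j=\frac{\pi c_j^{-2\lambda_j}}{(\nu_j+k_j)\sin(2\pi\lambda_j)}
 \int_\R|a_j|^{2-4\lambda_j}d\sigma\qquad(j\ge1).
\]

Put $s=\eps^2\tau$ and $\Xi(y)=\int_\R\min\{\psi(\sigma)^2,y^2\}d\sigma$.
Since $\psi(\sigma)=o(1/|\sigma|)$ at infinity, $\Xi$ is bounded and
$\Xi(y)=o(y)$ as $y\to+0$. So for $0<\gamma\le1/2$,
\begin{align}\label{Xi}
 \Xi(y)\le Cy^{2\gamma}\quad(y>0),\qquad
 \Xi(y)=o(y^{2\gamma})\quad(y\to+0).
\end{align}
We have $W^2\le\min\{A^2,1/(\tau P)\}$, and $P\ge c$ on $I_0$. Hence
$E_0\le C\eps^2\Xi(s^{-1/2})$ by Lemma~\ref{lem_upper}, which proves
\eqref{claim} for $j=0$.

Let $j\ge1$. We take $\theta_j=0$ and write $k=k_j$, $a=a_j$,
$d=2\nu_j+2k$, $\gamma=2\lambda_j=(2k+1)/d\le1/2$. The function
\[
 \Phi_\tau(z)=z(1+\tau Pz^2)^{-1/2}
\]
is $1$-Lipschitz in $z$ and bounded by $(\tau P)^{-1/2}$, and
$W=\Phi_\tau(A)$. Thus \eqref{A_taylor} gives
\[
 s^\gamma\int_{I_j}\!\int_\R|W-\Phi_\tau(a\theta^k)|^2d\sigma d\theta
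 \le C\eps^2\int_{I_j}s^\gamma|\theta|^{2k+1}
 \,\Xi\bigl(s^{-1/2}|\theta|^{-(d+1)/2}\bigr)\,d\theta .
\]
By \eqref{Xi}, the last integrand is at most $C|\theta|^{-\gamma}$ and tends
to $0$ as $s\to\infty$ for $\theta\ne0$. So the right-hand side is at most
$C\eps^2$ and tends to $0$.

In the main term we substitute $\theta=(\tau a^2)^{-1/d}y$ wherever
$a(\sigma)\ne0$. This gives
\[
 \tau^\gamma\int_{I_j}\!\int_\R\Phi_\tau(a\theta^k)^2d\sigma d\theta
 =\int_\R|a|^{2-2\gamma}\int_{|y|<\delta_0(\tau a^2)^{1/d}}
 \frac{y^{2k}\,dy}{1+\theta^{-2\nu_j}P(\theta)y^d}\,d\sigma .
\]
Since $2-2\gamma\ge1$, \eqref{a_bound} implies
$\int|a|^{2-2\gamma}d\sigma\le C\eps^{2-2\gamma}$. The inner integral is
uniformly bounded, and converges to
\[
 \int_\R\frac{y^{2k}\,dy}{1+c_jy^d}
 =\frac{2\pi c_j^{-\gamma}}{d\sin(\pi\gamma)}.
\]
Dominated convergence and the triangle inequality in $L^2$ now give
\eqref{claim}.

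\begin{proof}[Proof of Theorem~\ref{thm2}]
The formula \eqref{limit} and the finiteness of the limit follow from
\eqref{energy} and \eqref{claim}. If $\lambda_j<1/4$, then $k_j<\nu_j-1$,
and the maximality of $k_j$ implies $a_j\not\equiv0$. So for $\lambda<1/4$
the limit is positive and \eqref{exponent} holds.

Let $\lambda=1/4$. Only a lower bound is needed. For $\sigma\le-\tau^{1/2}$
we have $\tau PA^2\le C$ by Lemma~\ref{lem_upper}, and so $|W|\ge c|A|$.
Lemma~\ref{lem_lower} with $Q=\tau^{1/2}$ yields
\[
 \|W(\tau)\|_{L^2}^2\ge c\,\tau^{-(1+\delta)/2}
\]
for every $\delta>0$ and all large $\tau$. With \eqref{energy}, this proves
\eqref{exponent}. The last assertion of the theorem is shown by examples
(1)--(3) in Section~\ref{sec_rates}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
On any fixed bounded time interval, the energy inequality gives
$\|u(t)\|_E=\eps\|u_0(0)\|_E+O(\eps^2)$. So we may assume $t\ge T_0$, with
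$T_0$ large and independent of $\eps$. We have $\lambda_j\ge1/(4\nu)$ for
all $j$, and $\|W\|_{L^2}\le\|A\|_{L^2}\le C\eps$. Hence \eqref{claim} gives
$\|W(\tau)\|_{L^2}\le C\eps(1+\eps^2\tau)^{-1/(4\nu)}$, and \eqref{upper}
follows from \eqref{energy}.

Suppose that $\nu_j=\nu$ and $h(\cdot,\theta_j)\not\equiv0$. By
\eqref{sign}, there are $\kappa>0$ and a bounded interval $J$ on which
$|A_0(\cdot,\theta_j)|\ge3\kappa$. For small $\eps$ we have
$|A(\cdot,\theta_j)|\ge2\kappa\eps$ on a set $J_\eps\subset J$ of measure at
least $|J|/2$. Let $\sigma\in J_\eps$ and
$|\theta-\theta_j|\le c(1+\eps^2\tau)^{-1/(2\nu)}$ with small $c$. Then
\eqref{A_rough} shows that $|A|\ge\kappa\eps$ and $\tau PA^2\le C$.
Therefore
\[
 \|W(\tau)\|_{L^2}^2\ge c\eps^2(1+\eps^2\tau)^{-1/(2\nu)}.
\]
The error in \eqref{energy} is absorbed if $T_0$ is large, and we obtain the
reverse of \eqref{upper}.

Conversely, \eqref{energy} and \eqref{claim} give, for any data,
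\begin{align}\label{generic}
 \lim_{t\to\infty}\frac{(\eps^2\log t)^{\frac1{2\nu}}\|u(t)\|_E^2}{\eps^2}
 =\frac{\pi}{\nu\sin\frac{\pi}{2\nu}}
 \sum_{j:\,\nu_j=\nu}c_j^{-\frac1{2\nu}}
 \int_\R\Bigl|\frac{A(\sigma,\theta_j)}{\eps}\Bigr|^{2-\frac1\nu}d\sigma .
\end{align}
The function $A(\cdot,\theta_j)$ is either $a_j$ or $0$. By \eqref{a_bound}
and dominated convergence, the right-hand side tends, as $\eps\to0$, to the
same expression with $A/\eps$ replaced by $A_0$. This is zero if
$h(\cdot,\theta_j)\equiv0$ whenever $\nu_j=\nu$, and then the reverse of
\eqref{upper} cannot hold uniformly.
\end{proof}

%=====================================================================
\section{Remarks on the decay rates}\label{sec_rates}
%=====================================================================
We apply the theorems to the three examples of \cite{NST}. Let
$\varphi\in C_0^\infty(\R^2)$ be radial and non-zero. We compare the
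\emph{radial data} $(f,g)=(\varphi,0)$ with the \emph{odd data}
$(f,g)=(\pa_1\varphi,0)$. For the radial data,
$A_0=A_{\rm rad}(\sigma)\not\equiv0$, so all $k_j$ vanish for small $\eps$.
For the odd data, $A_0=A_{\rm rad}'(\sigma)\cos\theta$.

The equations in (1)--(3) below are invariant under
$u\mapsto-u(t,-x_1,x_2)$. So the solution with the odd data is odd in $x_1$,
and $A(\cdot,\pm\pi/2)\equiv0$. On the other hand, $A/\eps\to A_0$ and
\eqref{A_rough} imply $\pa_\theta A/\eps\to\pa_\theta A_0$ pointwise. Hence
$\pa_\theta A(\cdot,\pi/2)\not\equiv0$ for small $\eps$. In the following,
$K$ denotes a positive number depending on the solution.

\begin{itemize}
\item[(1)] Let $F=-(\pa_1u)^2\pa_tu$, so that $P=\cos^2\theta$. Then
$\lambda=1/4$ for all non-zero data, and
\[
 \lim_{t\to\infty}(\log t)^{1/2}\|u(t)\|_E^2
 =\pi\sum_\pm\|A(\cdot,\pm\pi/2)\|_{L^1(\R)}.
\]
The limit is positive for the radial data and zero for the odd data.

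\item[(2)] Let $F=-(\pa_1u)^2(\pa_tu+\pa_2u)$, so that
$P=\cos^2\theta\,(1-\sin\theta)$. We have $\nu_j=2$ at $\pi/2$ and $\nu_j=1$
at $-\pi/2$. The radial data give $\|u(t)\|_E\sim K(\log t)^{-1/8}$. The odd
data give $(\nu_j,k_j)=(2,1)$ and $a_j\not\equiv0$ at $\pi/2$, whence
$\|u(t)\|_E\sim K(\log t)^{-1/4}$.

\item[(3)] Let $F=-(\pa_tu+\pa_2u)^3$, so that $P=(1-\sin\theta)^3$. The
radial data give $\|u(t)\|_E\sim K(\log t)^{-1/12}$. The odd data give
$(\nu_j,k_j)=(3,1)$, whence $\|u(t)\|_E\sim K(\log t)^{-3/16}$.

\item[(4)] The exponent is not determined by $P$ and the data alone. Add the
null form $(\pa_tu)^2-|\nabla u|^2$ to the nonlinearity in (3), and keep the
odd data. Nirenberg's substitution $v=1-e^{-u}$ gives
\[
 \Box v=e^{-u}F_{\rm c}(\pa u),\qquad
 v(0)=\eps f-\tfrac12\eps^2f^2+O(\eps^3),\qquad \pa_tv(0)=0 .
\]
We use the notation of Step~1 in Section~\ref{sec_last}. For a function
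$v_1$ with zero Cauchy data, H\"ormander's estimate (Lemma~2.2 of
\cite{KMatsS}) states that
\[
 \jb{t+|x|}^{1/2}|v_1(t,x)|\le C\int_0^t\jb{s}^{-1/2}
 \int_{\R^2}|\Box v_1(s,y)|_1\,dy\,ds .
\]
By this and \eqref{apriori}, $v$ differs from the free wave with the same
data by $O(\eps^3\jb{t}^{\eta-1/2})$. Also $u-v=O(\eps^2\jb{t}^{\eta-1})$.
We integrate the time component of \eqref{pointwise} in $\sigma$, with
$r=\eps^{-4}$. For fixed $\sigma$ this yields
\[
 -\int_\sigma^RA(\sigma',\theta)\,d\sigma'
 =\eps\mathcal F_0[f,0](\sigma,\theta)
 -\tfrac12\eps^2\mathcal F_0[f^2,0](\sigma,\theta)+o(\eps^2).
\]
At $\theta=\pi/2$ the first term vanishes identically, while the second does
not. Hence $\lambda=1/12$ for small $\eps$, instead of $3/16$.
\end{itemize}

\begin{rmk}
Two finer points are not settled here. If the right-hand side of
\eqref{limit} is zero, we have shown that $(\log t)^{1/4}\|u(t)\|_E$ tends
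to zero more slowly than any negative power of $\log t$, but we have not
identified this factor. Also, we do not know whether $\lambda=1/4$ occurs
for some equation with $\nu=3$.
\end{rmk}

%=====================================================================
\section{Proof of Lemmas~\ref{lem_profile} and \ref{lem_tail}}
\label{sec_last}
%=====================================================================
Steps 1 and 2 prove Lemma~\ref{lem_profile}, following the reduction to an
ordinary differential equation used in \cite{KMuS}, \cite{KMatsS},
\cite{NST}. The remaining steps prove Lemma~\ref{lem_tail}. There we replace
the nonlinearity by a source carried by the light cone, an idea used in
three space dimensions by Lindblad~\cite{Lin} and
Lindblad--Schlue~\cite{LS}.

\step{Step 1}
Let $\Gamma$ be the family consisting of $\pa_t$, $\pa_1$, $\pa_2$,
$S=t\pa_t+x\cdot\nabla$, $L_i=t\pa_i+x_i\pa_t$ ($i=1,2$) and
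$\Omega=\pa_\theta$. Put $|v|_k=\sum_{|\alpha|\le k}|\Gamma^\alpha v|$ and
$x=r\omega$. Theorem~1.1 and Proposition~3.1 of \cite{KMatsS} give the
following: if $k\ge4$, $0<\mu<1/10$ and $\eps$ is small, then $u$ is global
and smooth, and $|u|_{k+1}\le C\eps\jb{t+r}^{\mu-1/2}$. We take $k=7$ and
$\mu=\eta/5$. By the inequality $\jb{t-r}|\pa v|_k\le C|v|_{k+1}$ (Lemma~2.3
of \cite{KMatsS}),
\begin{align}\label{apriori}
 |u|_8+\jb{t-r}|\pa u|_7+\jb{t-r}^2|\pa^2u|\le C\eps\jb{t+r}^{\mu-1/2}.
\end{align}

We use $(r,\sigma,\theta)$, with $\sigma=r-t$, as coordinates in the region
$\sigma\le R$, $r\ge r_\sigma$. There $0\le t\le2r$ and
$\jb{\sigma}\le Cr$. Let $V(r,\sigma,\theta)$ be the function
$\frac12(\omega\cdot\nabla-\pa_t)(r^{1/2}u)$ in these coordinates. Since
$\pa_t+\omega\cdot\nabla=(t+r)^{-1}(S+\omega_1L_1+\omega_2L_2)$, we have
\begin{align}\label{Z}
 \pa u=r^{-1/2}\hat\omega V+Z,\qquad
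 |\pa_\theta^iV|\le C\eps r^\mu\jb{\sigma}^{-1},\qquad
 |\pa_\theta^iZ|\le C\eps r^{\mu-3/2}
\end{align}
for $i\le6$. We insert this into $F$ and use $F_{\rm q}(\hat\omega)\equiv0$
to get
\begin{align}\label{F1}
 F(\pa u)=Pr^{-3/2}V^3+F_1,\qquad
 |\pa_\theta^iF_1|\le C\eps^2r^{4\mu-2}\jb{\sigma}^{-1}\quad(i\le6).
\end{align}
Writing $\Box$ in polar coordinates, we find that, at fixed
$(\sigma,\theta)$,
\begin{align}\label{ode}
 \pa_rV=-\frac P{2r}V^3+G,\qquad
 G=-\frac{r^{1/2}}2F_1-\frac{(4\Omega^2+1)u}{8r^{3/2}}.
\end{align}
Here $|\pa_\theta^iG|\le C\eps r^{4\mu-3/2}\jb{\sigma}^{-1/2}$ for $i\le6$.

\step{Step 2}
At $r=r_\sigma$ we have $PV^2\log r\le C\eps^2$. So we may define $Y$ by
\[
 \pa_rY=(1+PY^2\log r)^{3/2}G,\qquad
 Y|_{r=r_\sigma}=\frac{V}{\sqrt{1-PV^2\log r}}\Big|_{r=r_\sigma}.
\]
The initial value and its $\theta$-derivatives up to order six are
$O(\eps\jb{\sigma}^{\mu-1})$. As long as $|Y|\le1$, the bounds
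\begin{align}\label{Y}
 |\pa_r\pa_\theta^iY|\le C\eps r^{\eta-3/2}\jb{\sigma}^{-1/2},\qquad
 |\pa_\theta^iY|\le C\eps\jb{\sigma}^{\eta-1}
\end{align}
hold for $i=0$. Hence, for small $\eps$, $Y$ exists and obeys them for all
$r\ge r_\sigma$. For $|Y|\le1$, each derivative of $(1+PY^2\log r)^{3/2}$ in
$(\theta,Y)$ is bounded by a constant times a power of $\log r$. The
equation for $\pa_\theta^iY$ is linear in $\pa_\theta^iY$ with an integrable
coefficient. So Gronwall's inequality and induction give \eqref{Y} for
$i\le6$.

Put $A=\lim_{r\to\infty}Y$. It vanishes at $\sigma=R$, and we extend it by
zero. Then \eqref{A_rough} holds, with continuous derivatives. The function
$\Phi_{\log r}(Y)$ solves \eqref{ode} with the same initial value as $V$, so
it equals $V$. It follows that
\begin{align}\label{VW}
 |V|\le C\eps\jb{\sigma}^{\eta-1},\qquad
 |V-W(\log r)|\le|Y-A|\le C\eps r^{\eta-1/2}\jb{\sigma}^{-1/2}.
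\end{align}
Together with \eqref{Z}, this proves \eqref{pointwise}.

Let $t\ge2R$. For $t/2\le r\le t+R$ we may replace $\log r$ by $\log t$ in
\eqref{pointwise}, because $|\pa_\tau W|\le C|A|^3$ and
$|\log(r/t)|\le C|\sigma|/t$. The resulting error has norm at most
$C\eps t^{\eta-1/2}(\log t)^{1/2}$ in $L^2(dr\,d\theta)$. The $L^2$-norms of
$\pa u(t)$ on $\{r\le t/2\}$ and of $W$ on $\{\sigma\le-t/2\}$ are
$O(\eps t^{\eta-1/2})$, by \eqref{apriori} and \eqref{A_rough}. Since
$|\hat\omega|^2=2$, we obtain \eqref{energy}.

Finally, \eqref{pointwise} and $|W(\tau)-A|\le C\tau|A|^3$ give
\[
 \eps^{-1}\bigl|A(\sigma,\theta)+r^{1/2}\pa_tu(r-\sigma,r\omega)\bigr|
 \le Cr^{\eta-1/2}+C\eps^2\log r .
\]
On bounded time intervals, $\eps^{-1}\pa u\to\pa u_0$ uniformly. Letting
$\eps\to0$ and then $r\to\infty$, we conclude that $A/\eps\to A_0$.
Lemma~\ref{lem_profile} is proved.

\step{Step 3}
We now compute the wave produced by a source on the light cone. Let
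$\mathsf E(t,x)=(2\pi)^{-1}(t^2-|x|^2)^{-1/2}\mathbf 1_{\{t>|x|\}}$ be the
forward fundamental solution. For a bounded continuous function
$N(\tau,\theta)$ vanishing for $\tau\le\log R$, put
\[
 v[N](t,x)=\int_\T\int_0^\infty\mathsf E(t-\rho,x-\rho\omega')
 \rho^{-1/2}N(\log\rho,\theta')\,d\rho\,d\theta',
\]
where $\omega'=(\cos\theta',\sin\theta')$. This is the convolution of
$\mathsf E$ with a measure on $\{t=|x|\}$. It vanishes for $t<|x|$ and
solves the free wave equation for $t>|x|$.

Let $x=r\omega$, $t=r+q$ with $q>0$, and $\theta'=\theta+\phi$. Then
\begin{gather*}
 (t-\rho)^2-|x-\rho\omega'|^2=2rD(\rho_*-\rho),\\
 D=\frac qr+1-\cos\phi,\qquad
 \rho_*=\frac qD\Bigl(1+\frac q{2r}\Bigr)\le r+\frac q2 .
\end{gather*}
The substitution $\rho=z\rho_*$ gives
\begin{align}\label{cone}
 r^{1/2}v[N](r+q,x)=\frac1{2\sqrt2\,\pi}\int_{-\pi}^\pi\int_0^1
 \frac{N(\log(z\rho_*),\theta+\phi)}{\sqrt{Dz(1-z)}}\,dz\,d\phi .
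\end{align}
In particular,
\begin{align}\label{cone_bound}
 r^{1/2}|v[N](r+q,x)|\le C\|N\|_{L^\infty}\log(2+r/q).
\end{align}

We denote \eqref{cone} with $N=m$ by $w(r,q,\theta)$. Thus
\[
 w=\frac1{2\sqrt2\,\pi}\int_{-\pi}^\pi
 D^{-1/2}M(\log\rho_*,\theta+\phi)\,d\phi .
\]
By \eqref{A_rough}, $|\pa_\tau^l\pa_\theta^iM|\le C\eps(1+\max\{\tau,0\})^6$
for $l\le2$, $i\le6$. All derivatives of $\log D$ and $\log\rho_*$ of
positive order with respect to $r\pa_r$ and $q\pa_q$ are bounded. Hence, for
$2\le q\le r$,
\begin{align}\label{w_bound}
 |(r\pa_r)^{l_1}(q\pa_q)^{l_2}\pa_\theta^iw|
 \le C\eps(\log r)^7\le C\eps r^\eta\qquad(l_1+l_2\le2,\ i\le6).
\end{align}
In the coordinates $(r,q,\theta)$, the free wave equation reads
\[
 2\pa_r\pa_qw=\pa_r^2w+r^{-2}(\pa_\theta^2+\tfrac14)w .
\]
So $\|\pa_r\pa_qw\|_{C^4(\T)}\le C\eps r^{\eta-2}$, and $\pa_qw$ converges
in $C^4(\T)$ as $r\to\infty$.

To identify the limit, fix $q\ge4R$. We have
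\[
 q\pa_qw=\frac1{2\sqrt2\,\pi}\int_{-\pi}^\pi\Bigl[-\frac{qM}{2rD^{3/2}}
 +\Bigl(1+\frac q{2r+q}-\frac q{rD}\Bigr)\frac{\pa_\tau M}{D^{1/2}}\Bigr]
 d\phi ,
\]
where $M$ and $\pa_\tau M$ are evaluated at $(\log\rho_*,\theta+\phi)$, and
$\rho_*\ge q/D>1$. The integral of the first term tends to $0$, as one sees
from \eqref{M_decay} and the substitution $\phi=(q/r)^{1/2}y$. The second
term is bounded by $CD^{-1/2}(4+\log(q/D))^{-7/4}$. This expression
decreases in $D$, so it is dominated by its value at $D=1-\cos\phi$, which
is integrable in $\phi$. Therefore $q\pa_qw\to-B(\log q,\theta)$.
Integrating in $r$, and using \eqref{w_bound} at $r=q$, we obtain
\begin{align}\label{wB}
 \|q\pa_qw+B(\log q,\cdot)\|_{C^4}\le C\eps qr^{\eta-1}\quad(r\ge q),
 \qquad \|B(\log q,\cdot)\|_{C^4}\le C\eps q^\eta .
\end{align}

\step{Step 4}
Next we compare $u$ with $v[m]$ after averaging in time. Let $Q\ge4R$,
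$r=Q^2$, $x=r\omega$, and let $J$ be a subinterval of $[r+Q,r+2Q]$. We claim
that
\begin{align}\label{average}
 r^{1/2}\Bigl|\int_J(u-v[m])(t,x)\,dt\Bigr|\le C\eps Q^{1/2+7\eta}.
\end{align}
Put $N_\sigma(\tau,\theta)=\chi(\tau)P(\theta)W(\tau,\sigma,\theta)^3$, so
that $m=\int N_\sigma d\sigma$ and
$|N_\sigma|\le C\eps\jb{\sigma}^{3\eta-3}$. Define
\[
 F_*(s,\rho\omega')=\rho^{-3/2}N_{\rho-s}(\log\rho,\theta').
\]
This function is supported in $R\le\rho\le s+R$, and
$(\mathsf E*F_*)(t,x)=\int v[N_\sigma](t+\sigma,x)\,d\sigma$. We extend
$F(\pa u)$ by zero to negative times. By Duhamel's formula,
\begin{align}\label{duhamel}
 u-v[m]=\eps u_0+\mathsf E*(F(\pa u)-F_*)
 +\int_\R\bigl(v[N_\sigma](t+\sigma,x)-v[N_\sigma](t,x)\bigr)d\sigma .
\end{align}

For the first term, Poisson's formula gives $r^{1/2}|u_0|\le CQ^{-1/2}$ on
$J$. Its contribution to \eqref{average} is at most $C\eps Q^{1/2}$.

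For the second term we use
\[
 |(F(\pa u)-F_*)(s,\rho\omega')|
 \le C\eps\jb{s}^{3\eta-2}\jb{s-\rho}^{-1}\qquad(s\ge0,\ \rho\le s+R).
\]
When $\rho\ge\max\{s/2,2R\}$, this follows from \eqref{F1} and \eqref{VW}.
When $\rho\le s/2$, both functions are $O(\eps\jb{s}^{3\eta-3})$. The
remaining region is bounded. Moreover,
\[
 \int_J\mathsf E(t-s,x-\rho\omega')\,dt
 \le\frac{CQ^{1/2}}{|x-\rho\omega'|^{1/2}}
 \le\frac{CQ^{1/2}}{(r|\sin(\theta'-\theta)|)^{1/2}},
\]
and the left-hand side vanishes for $s\ge2Q^2$. So the contribution of the
second term is at most
\[
 C\eps Q^{1/2}\int_0^{2Q^2}\jb{s}^{3\eta-1}\log(2+s)\,ds
 \le C\eps Q^{1/2+7\eta}.
\]

In the third term, integration over $J$ leaves the integrals of
$v[N_\sigma]$ over two time intervals of length $|\sigma|$. By
\eqref{cone_bound}, the contribution is at most
\[
 C\eps\int_\R\jb{\sigma}^{3\eta-3}\int_0^{|\sigma|}\log(2+r/q)\,dq\,d\sigma
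 \le C\eps\log Q .
\]
This proves \eqref{average}.

\step{Final step}
It remains to remove the time average. With $r=Q^2$, put
\[
 X(y)=r^{1/2}u(r+Qy,r\omega)-w(r,Qy,\theta)\qquad(1\le y\le2).
\]
By \eqref{average}, $|\int_1^yX|\le C\eps Q^{7\eta-1/2}$. By \eqref{apriori}
and \eqref{w_bound}, $|X''|\le C\eps Q^{2\eta}$. For $0<\xi\le1/2$, Taylor's
formula gives
\[
 \int_1^{1+2\xi}X-2\int_1^{1+\xi}X=\xi^2X'(1)+O(\xi^3\sup|X''|).
\]
Choosing $\xi=Q^{-1/6}/2$, we find $|X'(1)|\le C\eps Q^{7\eta-1/6}$.

On the other hand, \eqref{pointwise}, \eqref{wB} and
$|W(\tau)-A|\le C\tau|A|^3$ show that
\[
 X'(1)=-QA(-Q,\theta)+B(\log Q,\theta)+O(\eps Q^{2\eta-1/2}).
\]
With $\ell=\log Q$, we therefore have
$\|(b-B)(\ell,\cdot)\|_{C^0}\le C\eps Q^{-1/7}$. Also
$\|(b-B)(\ell,\cdot)\|_{C^4}\le C\eps Q^\eta$ by \eqref{A_rough} and
\eqref{wB}. Interpolation yields
\[
 \|b-B\|_{C^3}\le C\|b-B\|_{C^0}^{1/4}\|b-B\|_{C^4}^{3/4}
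 \le C\eps Q^{\eta-1/28}\le C\eps e^{-\ell/30},
\]
which is Lemma~\ref{lem_tail}.\qed

%=====================================================================
\end{document}
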